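\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Poi}{Poi}

\title{A Short Proof of the Optimal Bounds for\\ Testing Closeness of Discrete Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chan, Diakonikolas, Valiant and Valiant proved that $\Theta(\max\{n^{2/3}/\eps^{4/3},\,n^{1/2}/\eps^2\})$ samples are necessary and sufficient to decide whether two distributions on $n$ elements are equal or at $\ell_1$ distance at least $\eps$, and that linear time suffices.

We give a short, self-contained proof of the whole theorem. The analysis of our tester uses only first and second moments of the sample counts. The lower bound uses one construction for all $n$ and $\eps$, and rests on one exact identity for Poisson distributions.
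\end{abstract}

\section{Introduction}\label{sec:intro}

Suppose that we can sample from two unknown distributions $p$ and $q$ on $n$ elements. A \emph{closeness tester} with parameter $0<\eps\le1$ must answer EQUAL if $p=q$ and DIFFERENT if $\|p-q\|_1\ge\eps$, in each case with probability at least $2/3$. Learning both distributions would solve the problem with order $n/\eps^2$ samples, but far fewer are enough. The optimal number was found by Chan, Diakonikolas, Valiant and Valiant~\cite{CDVV14}.

Their answer is a maximum of two terms, and this is reflected in its proofs. Upper bounds usually treat several ranges of the parameters or pass through an auxiliary testing problem, and the two terms of the lower bound come from two different arguments. \emph{Here we prove each direction by one short calculation that is valid for all parameters.} Beyond elementary facts about the Poisson distribution, we need only the inequalities of Markov, Chebyshev and Cauchy--Schwarz.

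\medskip
\noindent{\bf Related Work.}
The first sublinear tester is due to Batu et al.~\cite{BFR13}. The optimal tester of~\cite{CDVV14} uses a chi-squared type statistic, whose variance is bounded through fourth moments of the binomial distribution. Diakonikolas and Kane~\cite{DK16} gave a short reduction to $\ell_2$ testing that splits heavy elements at random. It calls an $\ell_2$ tester, which needs its own fourth-moment analysis, and a test comparing $\|p\|_2$ with $\|q\|_2$.

Diakonikolas et al.~\cite{DGK21} introduced a statistic built from absolute values, for which concentration is easy and the work lies in the expectation. Canonne and Sun~\cite{CS22} simplified that step using characteristic functions and three cases. Gerber, Han and Polyanskiy~\cite{GHP23} learn a binary classifier from half of the data and evaluate it on the other half. These three papers also achieve the optimal dependence on the error probability, which we do not address.

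The lower bound in~\cite{CDVV14} combines two substantial results: Valiant's moment-matching theorem~\cite{Val11} for the first term, and Paninski's bound for uniformity testing~\cite{Pan08} for the second. A more elementary method is given in~\cite{DK16} and extended in~\cite{DGK21}. It estimates an information divergence term by term, again with one construction for each of the two bounds.

\medskip
\noindent{\bf Notation.}
Distributions are vectors indexed by $[n]=\{1,\dots,n\}$, and $\|p-q\|_1=\sum_i|p_i-q_i|$. The Poisson distribution with mean $\lambda$ is $\Poi(\lambda)$. We write $A^k$ for the law of $k$ independent draws from $A$.

\medskip
\noindent{\bf Our Results.}
We give a new proof of the main theorem of~\cite{CDVV14}.

\begin{theorem}\label{thm:main}
Let $n\ge2$, $0<\eps\le1$ and $M=\max\{n^{2/3}/\eps^{4/3},\,n^{1/2}/\eps^2\}$. There is a closeness tester for distributions on $[n]$ that takes $O(M)$ samples and runs in time $O(M)$. Every closeness tester for distributions on $[n]$ needs $\Omega(M)$ samples.
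\end{theorem}

For a sample size $m$, both halves of the proof lead to the same quantity:
\begin{equation}\label{eq:rho}
\rho=\frac{m^3\eps^4}{n(n+2m)},\qquad\text{that is,}\qquad
\frac1\rho=\left(\frac{n^{2/3}/\eps^{4/3}}{m}\right)^{3}+2\left(\frac{n^{1/2}/\eps^{2}}{m}\right)^{2}.
\end{equation}
We show that testing is possible when $\rho$ is a large constant and impossible when it is a small one. We have not optimized the constants.

\medskip
\noindent{\bf The approach.}
Our tester uses one batch of samples to estimate the bias $(p_i-q_i)/(p_i+q_i)$ of each element, and correlates these estimates with a second batch. Testing on held-out data is an idea of Friedman~\cite{Fri04}, and the closest use of it is in~\cite{GHP23}, where only the sign of the estimate is kept. Keeping the estimate itself makes its mean explicit. The resulting statistic can be seen as a decoupled form of the one in~\cite{CDVV14}, from which we also take the conditioning on an element's total count and the Cauchy--Schwarz step. Each summand is now a product of two independent factors, so its variance takes one line.

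The lower bound hides perturbed light elements behind shared heavy ones, as in~\cite{BFR13,Val11}, and perturbs elements in pairs, as in~\cite{Pan08}. From~\cite{DK16} we take the independent choice of heavy elements, the use of unnormalized weights, and the use of the heavy elements to bound a denominator. Computing the chi-squared divergence of a mixture is Ingster's method~\cite{IS03}, and the Poisson identity we use is standard. Our contribution is to give heavy elements an expected count exactly \emph{one more} than that of the light ones, and to use their law as the reference measure. The sum that arises then has a closed form, which yields both terms of $M$ at once.

\medskip
\noindent{\bf Structure of the paper.}
Section~\ref{sec:ub} gives the tester and its analysis. Section~\ref{sec:lb} proves the lower bound.

\medskip
\noindent{\bf Remark.}
We use the usual Poissonization facts. If $\Poi(W)$ samples are drawn from $p$, the counts of the elements are independent, with laws $\Poi(Wp_i)$. Conversely, suppose we are given such counts and list the corresponding elements in uniformly random order. Conditioned on its length, the list consists of independent samples from $p$. The conversions to and from a bounded number of samples are carried out below. Running time is measured with unit-cost arithmetic.

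\section{Testing closeness in $\ell_1$ distance}\label{sec:ub}

The tester has an integer parameter $m\ge1$. Put $s=\min\{n,2m\}$.

\medskip
\noindent\fbox{\parbox{0.97\textwidth}{
Input: two independent batches, each consisting of $\Poi(m)$ samples from $p$ and, independently, $\Poi(m)$ samples from $q$. Element $i$ has counts $X_i,Y_i$ in the first batch and $X_i',Y_i'$ in the second.
\begin{enumerate}
\item With the convention $0/0=0$, compute
\[
Z=\sum_i F_iD_i,\qquad\text{where}\quad F_i=\frac{X_i-Y_i}{X_i+Y_i},\quad D_i=X_i'-Y_i'.
\]
\item Answer DIFFERENT if $Z>30\sqrt s$, and EQUAL otherwise.
\end{enumerate}
}}
\medskip

\begin{proposition}\label{prop:ub}
If $\rho\ge120^2$, then the tester errs with probability at most $1/4$, both when $p=q$ and when $\|p-q\|_1\ge\eps$.
\end{proposition}

This gives the first half of Theorem~\ref{thm:main}. By~\eqref{eq:rho}, the hypothesis holds for $m=\lceil200M\rceil$. If the four Poisson sample sizes add up to more than $48m$, we answer arbitrarily without sampling. By Markov's inequality, this adds at most $1/12$ to the error. Since $m\ge\sqrt n$, two passes of radix sort group the samples by value in time $O(m)$, and one more pass computes $Z$.

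To prove the proposition, discard the elements with $p_i=q_i=0$, and put
\[
\lambda_i=m(p_i+q_i),\qquad \theta_i=\frac{p_i-q_i}{p_i+q_i},\qquad \pi_i=1-e^{-\lambda_i}.
\]
The variables $F_i$ and $D_i$, over all $i$, are mutually independent, and $D_i$ has mean $\lambda_i\theta_i$ and variance $\lambda_i$. The count $N_i=X_i+Y_i$ has law $\Poi(\lambda_i)$. Given $N_i=j\ge1$, the variable $F_i$ is the average of $j$ independent $\pm1$ signs with mean $\theta_i$.

\begin{lemma}\label{lem:mean}
$\displaystyle \E[Z]=\sum_i\pi_i\lambda_i\theta_i^2\ge\frac{m^2\|p-q\|_1^2}{n+2m}$.
\end{lemma}

\begin{proof}
We have $\E[F_i]=\Pr[N_i\ge1]\,\theta_i=\pi_i\theta_i$, which gives the equality. Since $e^{\lambda_i}\ge1+\lambda_i$, we have $\pi_i\ge\lambda_i/(1+\lambda_i)$. By Cauchy--Schwarz,
\[
\E[Z]\ge\sum_i\frac{(\lambda_i\theta_i)^2}{1+\lambda_i}\ge\frac{\left(\sum_i|\lambda_i\theta_i|\right)^2}{\sum_i(1+\lambda_i)}\ge\frac{m^2\|p-q\|_1^2}{n+2m}.\qedhere
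\]
\end{proof}

\begin{lemma}\label{lem:var}
$\Var[Z]\le2s+3\,\E[Z]$.
\end{lemma}

\begin{proof}
Fix $i$ and drop the subscript. Given $N=j$, the mean of $(F-\theta)^2$ is at most $1/j$ if $j\ge1$, and at most $1$ if $j=0$. Both bounds are at most $2/(j+1)$, so
\[
\Var[F]\le\E[(F-\theta)^2]\le2\sum_{j\ge0}\frac{e^{-\lambda}\lambda^j}{(j+1)!}=\frac{2\pi}{\lambda}.
\]
Since $F$ and $D$ are independent,
\[
\Var[FD]=\Var[F]\,\E[D^2]+\E[F]^2\Var[D]\le\frac{2\pi}{\lambda}(\lambda+\lambda^2\theta^2)+\pi^2\theta^2\lambda\le2\pi+3\pi\lambda\theta^2.
\]
Now sum over $i$. As $\pi_i\le\min\{1,\lambda_i\}$, we have $\sum_i\pi_i\le s$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ub}]
If $p=q$, then $\E[Z]=0$ and $\Var[Z]\le2s$, so the error is at most $2/900$ by Chebyshev's inequality. If $\|p-q\|_1\ge\eps$, then Lemma~\ref{lem:mean} and the bound $s\le4nm/(n+2m)$ give $\E[Z]^2\ge\rho s/4$. Hence $\E[Z]\ge60\sqrt s$, and
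\[
\Pr[Z\le30\sqrt s]\le\frac{2s+3\,\E[Z]}{(\E[Z]/2)^2}\le\frac{8}{3600}+\frac{12}{60}<\frac14.\qedhere
\]
\end{proof}

\section{Lower bound}\label{sec:lb}

We begin with two standard formulas.

\begin{definition}
For $a\in[0,\infty)^4$, let $P_a$ be the law of four independent Poisson variables with means $a_1,\dots,a_4$. For distributions $A,B$ on a countable set, with $A$ positive, let $\chi^2(B\|A)=\sum_x(B(x)-A(x))^2/A(x)$.
\end{definition}

\begin{lemma}\label{lem:tools}
For every $k\ge1$,
\begin{equation}\label{eq:tensor}
\|B^k-A^k\|_1^2\le\bigl(1+\chi^2(B\|A)\bigr)^k-1.
\end{equation}
If $h=(\mu,\mu,\mu,\mu)$ with $\mu>0$, then for all $a,b\in[0,\infty)^4$,
\begin{equation}\label{eq:kernel}
\sum_x\frac{P_a(x)P_b(x)}{P_h(x)}=e^{\langle a-h,\,b-h\rangle/\mu}.
\end{equation}
\end{lemma}

\begin{proof}
Cauchy--Schwarz gives $\|B^k-A^k\|_1^2\le\chi^2(B^k\|A^k)$, and $1+\chi^2(B\|A)=\sum_xB(x)^2/A(x)$ is multiplicative over products. The sum in~\eqref{eq:kernel} factors over the coordinates, and coordinate $\ell$ contributes $e^{\mu-a_\ell-b_\ell}\sum_{j\ge0}(a_\ell b_\ell/\mu)^j/j!=e^{(a_\ell-\mu)(b_\ell-\mu)/\mu}$.
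\end{proof}

By~\eqref{eq:rho}, the next proposition forces $m\ge10^{-5}M$, which is the second half of Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:lb}
Let $n\ge2$, $0<\eps\le1$ and $m\ge1$. If some closeness tester takes at most $m$ samples from each distribution, then $\rho\ge10^{-10}$.
\end{proposition}

\begin{proof}
Set
\[
k=\lfloor n/2\rfloor,\qquad\lambda=\frac{10m}{k},\qquad\mu=\lambda+1,\qquad\alpha=\frac{\lambda}{18\mu}.
\]
Fix $k$ disjoint pairs of elements. Each pair independently receives four weights: two for its elements under $p$, followed by two for its elements under $q$. With probability $\alpha$ the pair is \emph{heavy}, and otherwise it is \emph{light}. The weights in the two cases are
\[
h=(\mu,\mu,\mu,\mu)\qquad\text{and}\qquad w_\sigma=\lambda(1,1,1,1)+\sigma\eps\lambda(1,-1,-1,1).
\]
In the \emph{yes} ensemble $\sigma=0$. In the \emph{no} ensemble $\sigma=\pm1$ is a fair sign, chosen independently for each pair. If there are $H$ heavy pairs, the $p$-weights and the $q$-weights have the same total,
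\[
W=2H\mu+2(k-H)\lambda\ge2k\lambda=20m.
\]
Dividing by $W$ defines $p$ and $q$. (An unpaired element gets probability zero.)

In the yes ensemble, $p=q$. In the no ensemble, $\|p-q\|_1=2\eps(1-2H\mu/W)$, which is at least $\eps$ whenever $H\mu\le k\lambda/2$. Since $\E[H\mu]=k\lambda/18$, this condition fails with probability at most $1/9$.

For each of the $4k$ weights, draw an independent Poisson count with that weight as its mean. The counts have law $A^k$ in the yes ensemble and $B^k$ in the no ensemble, where
\[
A=\alpha P_h+(1-\alpha)P_{w_0},\qquad B=\alpha P_h+(1-\alpha)\frac{P_{w_1}+P_{w_{-1}}}{2}.
\]

\smallskip
\emph{The tester separates $A^k$ from $B^k$.}
Given the weights, the counts yield independent lists of $\Poi(W)$ samples from $p$ and from $q$. Run the tester on the first $m$ entries of each list, and answer DIFFERENT if a list is too short. By Chebyshev's inequality, the latter has probability at most $2W/(W-m)^2\le40/361<1/9$. So the answer is EQUAL with probability at least $2/3-1/9$ under $A^k$, and at most $1/3+1/9$ under $B^k$. Therefore
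\begin{equation}\label{eq:far}
\|B^k-A^k\|_1\ge2/9.
\end{equation}

\emph{$A$ is close to $B$.}
Because $\mu=\lambda+1$, we have $\langle w_\sigma-h,\,w_\tau-h\rangle=4+4\sigma\tau\eps^2\lambda^2$ for all $\sigma,\tau\in\{-1,0,1\}$. Put $z=4\eps^2\lambda^2/\mu$, so that~\eqref{eq:kernel} equals $e^{4/\mu}e^{\sigma\tau z}$ for $a=w_\sigma$, $b=w_\tau$. Using $A\ge\alpha P_h$ and expanding the square,
\begin{equation}\label{eq:close}
\chi^2(B\|A)\le\frac1\alpha\sum_x\frac{\bigl(\frac12P_{w_1}(x)+\frac12P_{w_{-1}}(x)-P_{w_0}(x)\bigr)^2}{P_h(x)}=\frac{e^{4/\mu}}{\alpha}(\cosh z-1).
\end{equation}

To compare the two bounds, let $t=kz^2/\alpha$. If $t\le1$, then $z\le1$ and so $\cosh z-1\le z^2$. In that case \eqref{eq:tensor}, \eqref{eq:far} and~\eqref{eq:close}, with $\mu\ge1$, give $(2/9)^2\le\exp(e^4t)-1$. Thus $t\ge1/1200$ in any case. On the other hand, since $k\ge n/3$,
\[
t=\frac{288\,k\lambda^3\eps^4}{\lambda+1}=\frac{288\,(10m)^3\eps^4}{k(k+10m)}\le3\cdot10^6\,\rho.
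\]
Hence $\rho\ge10^{-10}$.
\end{proof}

\end{document}
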